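# A short proof of the co-lex width theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker et al. characterised the deterministic co-lex width of a regular language by equally labelled cycles in its minimum DFA. They deduced that "width < p" can be decided in time $O(m^p)$, and that this is optimal under SETH. Their proof rests on the entanglement theorem of Cotumaccio et al. We prove the characterisation directly from the definitions, in about a page: let the automaton remember the last $k$ letters it has read, and apply the pigeonhole principle. We also give shorter proofs of the algorithm and of all four lower bounds.

## 1. Introduction

### Definitions

Fix a finite ordered alphabet. The *co-lex order* $\prec$ compares finite or left-infinite words from right to left, and a proper suffix of a word precedes that word. For finite words,

$$\alpha\prec\beta\iff\alpha x\prec\beta x. \tag{1}$$

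For a nonempty word $\gamma$, write $\gamma^\omega=\cdots\gamma\gamma\gamma$.

As in [1], transition functions may be partial, and every state of a DFA lies on a path from the source $s$ to a final state. Write $u\cdot x$ for the state reached from $u$ by reading $x$. The word $x$ *fixes* $u$ if $u\cdot x=u$. Two states are *equivalent* if the same words are accepted from both. Put

$$I_u=\{\alpha: s\cdot\alpha=u\},\qquad \mathcal I(u)=(\inf I_u,\ \sup I_u).$$

Thus the open interval $\mathcal I(u)$ consists of the finite words lying strictly between two words of $I_u$.

Order the states by $u<v$ if every word of $I_u$ strictly precedes every word of $I_v$. The *width* of the DFA is the largest size of an antichain in this order. (The appendix checks that this agrees with the axiomatic definition in [1].) The *deterministic width* $\operatorname{width}^D(L)$ is the least width of a DFA for $L$.

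The problem DfaDetWidth takes a DFA with $n$ states and $m$ transitions and an integer $p\ge2$. It asks whether the language of the DFA has deterministic width less than $p$.

### The theorems

The following results are due to Becker, Cenzato, Kim, Kociumaka, Kodric, Policriti and Prezza [1]. Their main theorem is the equivalence of (a) and (b). We add (c) because it is easier to test.

**Theorem 1.** *Let $A$ be the minimum DFA of a regular language $L$, and let $p\ge2$. The following are equivalent.*

- (a) *$\operatorname{width}^D(L)\ge p$.*
- (b) *Some nonempty word fixes $p$ distinct states of $A$ whose intervals pairwise intersect.*
- (c) *Some nonempty word fixes $p$ distinct states of $A$ that form an antichain.*

**Theorem 2.** *DfaDetWidth can be solved in $O(m^p)$ time and $O(n^p)$ words of working space.*

The implied constants do not depend on $p$. As in [1], the model is a word RAM that can address its working space. The space bound does not count the $O(m)$ words used to hold and minimise the input, which the algorithm of [1] also needs.

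**Theorem 3.** *Even over a binary alphabet, DfaDetWidth cannot be solved in time*

1. *$\operatorname{poly}(n,m)$, unless P = NP;*
2. *$2^{o(\sqrt m)}$, unless ETH fails;*
3. *$m^{o(p)}$ for $p\le m^c$, where $0<c<1/2$ is any constant, unless ETH fails;*
4. *$O(m^{p-\varepsilon})$, for any constants $p\ge2$ and $\varepsilon>0$, unless SETH fails.*

### Previous proofs

The case $p=2$ is the recognition of Wheeler languages. Alanko et al. [2] solved it in polynomial time. Becker et al. [3] gave the cycle criterion and tight quadratic bounds for that case, using a Myhill–Nerode theorem from [2]. Recent work [4] constructs minimum Wheeler DFAs efficiently, and also concerns width one only.

For general $p$, the difficult step is to construct a DFA of small width when there is no obstruction. Call a set of states *entangled* if some monotone sequence of words reaches each of them infinitely often. Cotumaccio, D'Agostino, Policriti and Prezza proved that $\operatorname{width}^D(L)$ is the largest size of an entangled set in the minimum DFA ([5, Theorem 4.21]; see also [6]). Their proof has three stages:

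- partition the prefixes of $L$ into finitely many convex entangled sets, using a theorem on linear orders;
- define an equivalence from a smallest such partition, and prove it independent of the partition and right-invariant;
- bound the width of the quotient, called the Hasse automaton.

They deduced a cycle criterion, essentially the "witness" condition below, and an $m^{O(p)}$ algorithm. The proof of Theorem 1 in [1] assumes the entanglement theorem, and adds lemmas on infima and on propagating entanglement backwards. I know of no earlier proof for general $p$ that avoids the entanglement theorem.

### What is new

The contribution is the proofs.

- **Characterisation.** Lemma 5 replaces both the Hasse construction and the backward propagation by one pigeonhole argument on an explicit automaton. The entanglement theorem becomes a corollary.
- **Algorithm.** We keep the cycle search of [1]. Condition (c) removes the need to compute and sort infima and suprema.
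- **Lower bounds.** The reduction is binary from the start, and its output need not be minimal. The in-tree, out-tree, interval gadget and reverse-deterministic alphabet conversion of [1] all disappear.

Theorem 1 uses no outside result beyond the fact that distinct states of a minimum DFA are inequivalent. Theorem 2 uses DFA minimisation, and Theorem 3 uses the sparsification lemma. We do not treat the randomised speed-up in [1] for inputs whose minimum DFA already has small width.

## 2. Proof of Theorem 1

A *$p$-witness* in a DFA consists of a nonempty word $\gamma$ and words $\alpha_1,\dots,\alpha_p$ such that

- the states $s\cdot\alpha_i$ are distinct and are fixed by $\gamma$, and
- the words $\alpha_i$ are all below $\gamma^\omega$ or all above it.

**Lemma 4.** *If $q_1,\dots,q_p$ form an antichain in a DFA, there are words $\alpha_i,\beta_i\in I_{q_i}$ with $\max_i\alpha_i\preceq\min_j\beta_j$.*

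*Proof.* For each ordered pair $(i,j)$, choose $\alpha_{ij}\in I_{q_i}$ and $\beta_{ij}\in I_{q_j}$ with $\alpha_{ij}\preceq\beta_{ij}$. This is possible because $q_j\not<q_i$. Put $\alpha_i=\min_j\alpha_{ij}$ and $\beta_j=\max_i\beta_{ij}$. ∎

We use this together with the following observation.

> (∗) If finite words satisfy $\max_i\alpha_i\preceq\min_j\beta_j$, then every infinite word is above all the $\alpha_i$ or below all the $\beta_j$.

The next lemma is the key step. Remembering the last $k$ letters is the device behind de Bruijn graphs, a standard example of Wheeler graphs [7].

**Lemma 5.** *If $\operatorname{width}^D(L)\ge p\ge2$, then every DFA $A$ for $L$ has a $p$-witness.*

*Proof.* Let $A$ have $n$ states, and take any $k\ge n^{2p}$. The *window* of a word is its suffix of length $k$, or the whole word if it is shorter. Let $A_k$ be the DFA that runs $A$ and also remembers the window of its input. Its states are the reachable pairs (state of $A$, window), and it accepts $L$. So it has an antichain of size $p$.

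Words with different windows compare as their windows do. Hence all states of the antichain have the same window $w$, and we may write them as $(u_1,w),\dots,(u_p,w)$ with the $u_i$ distinct. A window shorter than $k$ belongs to only one word, so $|w|=k$.

Apply Lemma 4 in $A_k$, and cancel the common suffix $w$ using (1). This gives words $\alpha_i,\beta_i$ such that, in $A$,

$$s\cdot\alpha_iw=s\cdot\beta_iw=u_i,\qquad \max_i\alpha_i\preceq\min_j\beta_j .$$

For each of the $k+1$ prefixes $x$ of $w$, consider the tuple

$$(s\cdot\alpha_1x,\ \dots,\ s\cdot\alpha_px,\ \ s\cdot\beta_1x,\ \dots,\ s\cdot\beta_px).$$

There are at most $n^{2p}$ possible tuples, so two coincide. Thus $w=x\gamma y$, where $\gamma$ is nonempty and fixes every $s\cdot\alpha_ix$ and every $s\cdot\beta_ix$.

The $p$ states $s\cdot\alpha_ix$ are distinct, since $\gamma y$ takes them to the distinct states $u_i$. The same holds for the $p$ states $s\cdot\beta_ix$. By (1) and (∗), the words $\alpha_ix$ are all below $\gamma^\omega$, or the words $\beta_ix$ are all above it. Either way we have a $p$-witness. ∎

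The converse is the usual pumping argument, as in [1, 3, 5].

**Lemma 6.** *Suppose a DFA for $L$ has a $p$-witness whose states $u_i=s\cdot\alpha_i$ are pairwise inequivalent. Then the intervals $\mathcal I(u_i)$ have a common point, and $\operatorname{width}^D(L)\ge p$.*

*Proof.* Replace $\gamma$ by a power that is longer than every $\alpha_i$. Then $\alpha_i$ compares with any word ending in $\gamma$ as it does with $\gamma^\omega$. Assume the $\alpha_i$ are below $\gamma^\omega$; in the other case, reverse the inequalities between words. Then $\alpha_i\prec\alpha_j\gamma^{t-r}$ for $t>r\ge0$, so by (1),

$$\alpha_i\gamma^r\prec\alpha_j\gamma^t\qquad\text{for all } i,j\text{ and all } r<t. \tag{2}$$

In particular $\alpha_i\prec\alpha_1\gamma\prec\alpha_i\gamma^2$, so $\alpha_1\gamma$ lies in every $\mathcal I(u_i)$.

Let $D$ be any DFA for $L$. Every $\alpha_i\gamma^r$ is a prefix of a word of $L$, so $D$ can read it. Choose a state $q_i$ of $D$ that is reached by $\alpha_i\gamma^r$ for infinitely many $r$. The same words are accepted from $q_i$ as from $u_i$, so the $q_i$ are distinct. By (2), for all $i,j$, some word reaching $q_i$ precedes some word reaching $q_j$. So the $q_i$ form an antichain, and $D$ has width at least $p$. ∎

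*Proof of Theorem 1.* Since $A$ is minimum, its states are pairwise inequivalent.

(a) ⇒ (b). Apply Lemma 5 and then Lemma 6.

(b) ⇒ (c). If $u<v$, then $\mathcal I(u)$ and $\mathcal I(v)$ are disjoint.

(c) ⇒ (a). Lemma 4 and (∗) give a $p$-witness. Apply Lemma 6. ∎

### Two by-products

These are not needed later. Let $A$ be the minimum DFA of $L$, with $n$ states, and let $W=\operatorname{width}^D(L)$.

*The automaton $A_k$ has the optimal width $W$ for every $k\ge n^{2(W+1)}$.* Otherwise the proof of Lemma 5 gives a $(W+1)$-witness, contradicting Lemma 6.

*The largest entangled set of $A$ has size $W$.* This is the entanglement theorem. A single state is always entangled, by a constant sequence. If $W\ge2$, take a $W$-witness. By (2), the words $\alpha_i\gamma^r$ can be listed monotonically, so its states are entangled.

Conversely, let a monotone sequence entangle $u_1,\dots,u_p$, and let $D$ be any DFA for $L$. Choose a state $q_i$ of $D$ reached by infinitely many of the terms lying in $I_{u_i}$. As in Lemma 6, the $q_i$ are distinct and form an antichain. Hence $p\le W$.

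## 3. Proof of Theorem 2

Minimise the input in $O(m\log n)$ time [8], and call the result $A$. This does not increase $n$ or $m$. If $m<n$, then $A$ has no cycle. In that case, or if $p>n$, condition (c) fails and we answer yes. So assume $p\le n\le m$.

**Step 1: find the incomparable pairs.** We use a search on pairs of states, in the manner of Cotumaccio and Prezza [9]. Write $u\lhd v$ if some word of $I_u$ strictly precedes some word of $I_v$. Distinct states $u,v$ are incomparable exactly when $u\lhd v$ and $v\lhd u$.

Give the empty word an artificial last letter $\#$, smaller than all letters. Let $\lambda(u)$ be the set of last letters of words in $I_u$. It consists of the labels entering $u$, together with $\#$ if $u=s$. Two distinct words are compared by deleting their longest common suffix and comparing the last letters of what remains. Therefore

$$u\lhd v\iff (u,v)=(u'\cdot x,\ v'\cdot x)\text{ for some } x,u',v'\text{ with }\min\lambda(u')<\max\lambda(v'). \tag{3}$$

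So one graph search in $A\times A$, started from all such pairs $(u',v')$, computes $\lhd$. It examines each pair of transitions at most once, and takes $O(m^2)$ time and $O(n^2)$ space.

**Step 2: look for a cycle.** Let $H$ be the directed graph whose vertices are the antichains of size $p$. It has an edge from $U$ to $V$ whenever some letter maps $U$ onto $V$. We claim that (c) holds if and only if $H$ has a cycle, where loops count as cycles.

The label $\gamma$ of a cycle through $U$ permutes $U$, so $\gamma^{p!}$ fixes each state of $U$. Conversely, suppose a nonempty $\gamma$ fixes each state of a vertex $U$. For each prefix $x$ of $\gamma$, the set $U\cdot x$ has $p$ elements, since the rest of $\gamma$ maps it onto $U$. It is an antichain, since reading $x$ preserves $\lhd$ by (1). These sets form a closed walk in $H$, which proves the claim.

Test $H$ for a cycle by depth-first search, keeping the marks in an array of size $n^p$ indexed by sorted tuples. Generate the edges leaving $U$ on demand, by trying every choice of one outgoing transition for each state of $U$. Using the table from Step 1, a candidate vertex or edge is processed in $O(p^2)$ time.

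Each set of $p$ transitions is tried at most once, because its sources determine $U$. Since $p^2/p!\le2$, the total time is

$$O\!\left(n^p+p^2\binom np+p^2\binom mp\right)=O(m^p).$$

The stack holds $O(p)$ words per vertex, so the space is $O\big(n^p+p\binom np\big)=O(n^p)$. ∎

## 4. Proof of Theorem 3

Let $\Phi$ be a CNF formula with $N$ variables and no empty clause. Let $\ell$ be $N$ plus the number of literal occurrences. We divide the variables among $p$ automata, as in [1] and in lower bounds for DFA intersection (see [10]).

**Lemma 7.** *There is an absolute constant $C$ with the following property. Given $\Phi$, $p\ge2$ and any integer $m\ge Cp\ell\,2^{N/p}$, one can build in time $m\cdot\operatorname{poly}(\ell)$ a binary DFA with exactly $m$ transitions whose language $L$ satisfies*

$$\operatorname{width}^D(L)\ge p\iff\Phi\text{ is satisfiable.}$$

*Proof.* Split the variables into groups $X_1,\dots,X_p$, possibly empty, of size at most $\lceil N/p\rceil$. A *block* is a binary word

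$$0b_1\,0b_2\cdots0b_\ell\,011 .$$

The bits $b_1,\dots,b_N$ give an assignment. The remaining bits $b_j$ claim a truth value for each literal occurrence, clause by clause. In a concatenation of blocks, $11$ occurs only at the end of a block.

Let $K_r$ be the set of blocks in which every clause has a literal claimed true, and all claims about variables of $X_r$ agree with the assignment. Then $\Phi$ is satisfiable if and only if $\bigcap_rK_r\ne\emptyset$.

**The automaton.** A layered automaton with $O(\ell\,2^{N/p})$ states recognises $K_r$ deterministically. It stores the position, the values of $X_r$ read so far, and whether the current clause has had a literal claimed true. Delete the non-initial states that lie on no accepting path. Then merge the last layer with the initial state into a *hub* $h_r$. The resulting gadget $G_r$ has two properties.

- (i) Every cycle passes through $h_r$, and the closed walks at $h_r$ spell exactly $K_r^*$.
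- (ii) Every walk whose label ends in $11$ ends at $h_r$. Indeed, extend the walk backwards to start at $h_r$. Its label is then a prefix of a concatenation of blocks and ends in $11$, so it consists of whole blocks.

For a padding length $t\ge0$, add two paths

$$e_0\xrightarrow{1}e_1\xrightarrow{1}\cdots\xrightarrow{1}e_{t+p},\qquad f_p\xrightarrow{1}f_{p-1}\xrightarrow{1}\cdots\xrightarrow{1}f_1,$$

and transitions $e_{t+r}\xrightarrow{0}h_r\xrightarrow{1}f_r$ for $r=1,\dots,p$. The source is $e_0$, and the only final state is $f_1$. Since blocks start with $0$, this is a DFA. Its language is

$$L=\bigcup_{r=1}^p 1^{t+r}\,0\,K_r^*\,1^r .$$

It has $t+O(p\ell\,2^{N/p})$ transitions. Choose $t$ to make this number $m$.

**Suppose $\Phi$ is satisfiable.** Any $\gamma\in\bigcap_rK_r$ fixes all the hubs. The words $1^{t+r}0$ reach the hubs, and they are all below $\gamma^\omega$ because $\gamma$ ends in $1$. The hubs are pairwise inequivalent, because the shortest word accepted from $h_r$ is $1^r$. Lemma 6 gives $\operatorname{width}^D(L)\ge p$.

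**Suppose $\operatorname{width}^D(L)\ge p$.** By Lemma 5, some nonempty $\gamma$ fixes distinct states $u_1,\dots,u_p$. Each of these closed walks stays inside one gadget. By (i), we can write $\gamma=xy$ so that $u_1\cdot x$ is a hub.

The states $u_i\cdot x$ are distinct and are fixed by $yx$. By (i), $yx$ is a nonempty concatenation of blocks, so it ends in $11$. By (ii), the states $u_i\cdot x$ are therefore exactly the $p$ hubs. By (i) again, the first block of $yx$ lies in every $K_r$. So $\Phi$ is satisfiable. ∎

*Proof of Theorem 3.* ETH asserts that, for some $\delta>0$, 3-SAT has no $O(2^{\delta N})$-time algorithm. By the sparsification lemma [11], it implies that 3-SAT has no $2^{o(\ell)}$-time algorithm. SETH asserts that for every $\delta>0$ there is a $d$ such that $d$-SAT has no $O(2^{(1-\delta)N})$-time algorithm.

**Parts 1 and 2.** Apply Lemma 7 to a 3-CNF formula with $p=\ell$ and $m=O(\ell^2)$. A polynomial algorithm would put 3-SAT in P. A $2^{o(\sqrt m)}$ algorithm would solve 3-SAT in time $2^{o(\ell)}$.

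**Part 3.** Put $\kappa=1/2-c$. Let $m$ be large, and let $p$ be any integer with $2\le p\le m^c$. Every formula with $\ell\le\kappa p\log_2m$ satisfies

$$Cp\ell\,2^{N/p}\le Cm^{2c+\kappa}\log_2m\le m,$$

because $2c+\kappa<1$. So it reduces to an instance with exactly these values of $p$ and $m$.

Given a 3-CNF formula, choose any such pair with $p\log m=O(\ell)$ and with $p\to\infty$ as $\ell\to\infty$. For example, take $p=\lfloor m^c\rfloor$ with the least admissible $m$. Then both the construction time and $m^{o(p)}$ are $2^{o(\ell)}$, contradicting ETH.

**Part 4.** We may assume $\varepsilon\le1$. Take $m=\lceil Cp\ell\,2^{N/p}\rceil$. An $O(m^{p-\varepsilon})$ algorithm would decide every CNF formula in time $2^{(1-\varepsilon/p)N}\operatorname{poly}(\ell)$, contradicting SETH. ∎

## Appendix: the two definitions of width agree

This fact is known [5, 6], and we prove it for completeness. In [1], the width of a DFA is the least width of a *co-lex order*. This is a strict partial order $\sqsubset$ on the states such that $u\sqsubset v$ implies

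- (A1) $\max\lambda(u)\le\min\lambda(v)$, and
- (A2) $u'\sqsubset v'$ whenever $u=u'\cdot a$ and $v=v'\cdot a$ for a letter $a$.

Our order $<$ satisfies (A1) by comparing last letters, and (A2) by (1).

Now let $\sqsubset$ be any co-lex order, and suppose $u\sqsubset v$ but $u\not<v$. Then $v\lhd u$. By (3), we have $(v,u)=(v'\cdot x,\ u'\cdot x)$ with $\min\lambda(v')<\max\lambda(u')$. Repeated use of (A2) gives $u'\sqsubset v'$, contradicting (A1). So $<$ contains every co-lex order, and therefore has the least width among them.
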